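\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\OO}{\mathscr O}
\newcommand{\U}{\mathrm U}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\set}{\,|\,}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\begin{document}
\title{Donaldson--Friedman limits of LeBrun twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the family of LeBrun twistor spaces on $n\CP^2$, by explicit equations, to a proper flat family over a compactification of the whole configuration space of monopole points. Every fiber over the boundary is a Donaldson--Friedman space: a tree of blown-up twistor spaces of LeBrun orbifolds and Gibbons--Hawking orbifolds, crossing normally. The family contains all $\U(1)$-equivariant infinitesimal deformations of each of these fibers. In particular, every real analytic one-parameter degeneration of the monopole points has such a limit after a base change of degree four. When one point goes to infinity, the flag twistor space appears in the central fiber, which solves a problem of Honda.
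\end{abstract}
\maketitle

\section{Introduction}

A self-dual conformal structure on a 4-manifold is encoded in its twistor space, a complex 3-fold which is fibered by real rational curves \cite{AHS}. Donaldson and Friedman \cite{DF} found the complex-geometric counterpart of a connected sum with a shrinking neck. One blows up a twistor line in each of two twistor spaces, identifies the exceptional quadrics with their rulings interchanged, and smooths the resulting normal crossing space. The method was adapted to orbifolds by LeBrun--Singer \cite{LS} and Zhou \cite{Z}, and to group actions by Pedersen--Poon \cite{PP}. In these constructions the smoothing is supplied by deformation theory, and is not given by equations.

On the other hand, the twistor spaces of LeBrun's metrics on $n\CP^2$ \cite{LB91} are completely explicit. They are determined by $n$ distinct monopole points in the hyperbolic space $\HH^3$, and they degenerate when points collide or go to infinity. Honda \cite{Ho} treated three such limits. He obtained a LeBrun twistor space with fewer points when some points go to infinity, the twistor space of LeBrun's metric on $\OO(-n)$ when all points coincide, and Hitchin's twistor space \cite{Hi} of a Gibbons--Hawking metric after rescaling. Each of these limits shows one piece of the degenerating 4-manifold. For instance, when one point goes to infinity a copy of $\CP^2$ splits off, but its twistor space, the flag manifold, is absent from the central fiber. Honda raised the problem of finding it there, and thereby realizing the Donaldson--Friedman model explicitly \cite[Section 5]{Ho}. In this paper we solve this problem, and the corresponding problem for all degenerations of the monopole points simultaneously.

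In Section 2, we write the twistor spaces of LeBrun orbifolds and of compactified Gibbons--Hawking orbifolds as torus quotients of intersections of quadrics. This description comes from Joyce's quaternionic quotient \cite{J91,J92}. Its advantage over the conic bundle models is that the small resolutions and the blow-downs are built in.

In Section 3, we prove the main result, Theorem \ref{thm:main}. Let $\ol C_n$ be the Axelrod--Singer compactification of the space of $n$ distinct points in the ball $\HH^3$. We show that {\em the LeBrun twistor spaces extend to an explicit proper flat holomorphic family over a complex neighborhood of $\ol C_n$, and every fiber over the boundary of $\ol C_n$ is a Donaldson--Friedman space.} The components of the fiber correspond to the clusters formed by the points. A cluster at the ideal boundary gives a LeBrun orbifold, and a cluster of colliding points gives a Gibbons--Hawking orbifold. No assumption is made on the number of clusters, their nesting or their rates. A semistable reduction theorem for one-parameter families follows (Corollary \ref{cor:arc}), and each of Honda's limits is recovered from a single component of one of our fibers.

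In Section 4, we show that the family is as large as possible: at every point of $\ol C_n$ it is formally versal for $\U(1)$-equivariant deformations (Theorem \ref{thm:versal}). In the final section we verify that the degeneration of twistor spaces reflects smooth convergence of the conformal structures.

The bubble trees of the metrics themselves were described by Viaclovsky \cite[Section 7]{V}. Among recent related works, Kreu\ss ler and Stevens \cite{KS} constructed an explicit versal deformation of the non-singular LeBrun twistor spaces on $3\CP^2$, and Altavilla and Corr\^ea \cite{AC} studied the intersection theory and the topology of a given Donaldson--Friedman degeneration.

\section{Twistor spaces as torus quotients}\label{s:2}

\subsection{Reductions}
For $w=(x,y)\in\C^2$ and $\zeta\in\C$ we put
$$
\sigma w=(-\ol y,\ol x),\qquad \zeta\cdot w=(\zeta x,\ol\zeta y),\qquad
\Phi(w)=(2xy,\,|x|^2-|y|^2)\in\C\times\R=\R^3 .
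$$
Then $|\Phi(w)|=|w|^2$ and $\Phi(\zeta\cdot w)=|\zeta|^2\Phi(w)$, and the fibers of $\Phi$ are the orbits $\U(1)\cdot w$. The group $\mathbb H^*$ of non-zero operators $\alpha+\beta\sigma$ ($\alpha,\beta\in\C$) commutes with $\zeta\,\cdot\,$, and $\Phi$ intertwines its action with an action on $\R^3$ by similarities. In particular $\Phi(cw)=c*\Phi(w)$ for $c\in\C$, where
$$c*(z,r):=(c^2z,|c|^2r).$$
For $a=(z,r)\in\R^3$ let $\Psi_a:\C^2\to\R^3$ be the $\mathbb H^*$-equivariant map with $\Psi_a(1,0)=a$. Thus
\begin{equation}\label{Psi}
\Psi_a(\alpha,\beta)=\Phi(\alpha w+\beta\sigma w)\quad\text{if }\ \Phi(w)=a,
\end{equation}
and its complex component is $z\alpha^2+2r\alpha\beta-\ol z\beta^2$. We let $\sigma$ act diagonally on $(\C^2)^N$, and call the $\sigma$-invariant lines in $\CP^{2N-1}$ the {\em real lines}. Every equation with values in $\R^3$ will be regarded as a complex equation together with a real equation.

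Let $G=T\times A$ be the complexification of a compact abelian Lie group $T$ of dimension $d$, with $A\simeq\R^d$, and let $G$ act on a complex space $W$. By a {\em slice} we mean a $T$-invariant real submanifold $S$ of codimension $d$ in the non-singular part of $W$ which is transverse to the $A$-orbits. Then $A\times S\to W$ is a local diffeomorphism, so $A\times S$ is a complex manifold on which $G$ acts holomorphically and properly. The stabilizers are compact complex subgroups of $G$, hence finite. Therefore $S/T=(A\times S)/G$ is a complex orbifold, which we call the {\em reduction}. Blow-ups of orbifolds, and sheaves on them, are always taken in uniformizing charts. With this convention, reduction commutes with blowing up a $G$-invariant submanifold.

\begin{lemma}\label{lem:tw}
Let $W\subset\CP^{2d+3}$ be a $\sigma$-invariant intersection of $d$ quadrics, on which $G$ acts linearly, with $T$ commuting with $\sigma$. Let $S$ be a compact slice which is a union of real lines, and along which the quadrics meet transversally. Then $S/T$ is the twistor space of a compact self-dual orbifold, and the twistor lines are the images of the real lines.
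\end{lemma}

\begin{proof}
The slice is a $T$-equivariant $\CP^1$-bundle over a manifold $\underline S$. A torus acting on $\CP^1$ has a fixed point, so $T$ has finite stabilizers on $\underline S$, and $\underline S/T$ is a 4-orbifold. The part of $S$ over a local transversal to the $T$-orbits uniformizes $S/T$. It is a complex 3-fold fibered by rational curves, each preserved by the free anti-holomorphic involution $\sigma$. Their normal bundle $N$ has degree $(2d+4)-2d-2=2$. The tangent vectors of the transversal give a 4-dimensional space of real sections of $N$, whose non-zero members vanish nowhere. They generate $N$, so $h^0(N)=4$ and they are all the real sections. As in \cite[Section 3]{Ho}, this excludes $N\simeq\OO(2)\oplus\OO$, since a real section of $\OO(2)$ has zeros. Hence $N\simeq\OO(1)^{\oplus2}$, and the inverse twistor construction \cite{AHS} applies.
\end{proof}

\subsection{LeBrun orbifolds}
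We use the half-space model $\HH^3=\{(\zeta,h)\in\C\times\R\set h>0\}$. Take distinct points $p_1,\dots,p_k\in\HH^3$ ($k\ge0$) with multiplicities $m_i\ge1$, and put $V=1+\sum m_i\Gamma_i$, where $\Gamma_i=(\coth d_i-1)/2$ and $d_i$ is the distance from $p_i$. The {\em LeBrun orbifold} is the conformal compactification of the metric $Vg_{\HH}+V^{-1}\omega^2$ on the circle bundle with $d\omega=*dV$; see \cite{LB91} and \cite[Section 2.2]{V}. It is obtained by adding a point with group $\Z_{m_i}$ over each $p_i$, and a sphere over $\partial\HH^3$.

Write $q=(q_0,q_1)\in(\C^2)^2$, with $q_0=(u_0,v_0)$ and $q_1=(u_1,v_1)$, and put $u=(u_0,u_1)$, $v=(v_0,v_1)$. For $p=(\zeta,h)$ define
\begin{equation}\label{Phip}
\Phi_p(q)=(2P_p,R_p):=\Phi(q_0-\zeta\cdot q_1)+h^2\Phi(q_1).
\end{equation}
So $P_p=(u_0-\zeta u_1)(v_0-\ol\zeta v_1)+h^2u_1v_1$ defines the $(1,1)$-curve which corresponds to $p$. By the triangle inequality,
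\begin{equation}\label{tri}
|\Phi_p(q)|\le N_p(q):=|q_0-\zeta\cdot q_1|^2+h^2|q_1|^2 .
\end{equation}
If $q_1\ne0$, a unique element of $\mathbb H^*$ brings $q$ to the form $q_0=(\zeta',\eta)$, $q_1=(1,0)$. We then put $\varpi(q)=(\zeta',|\eta|)$, and we put $\varpi(q)=\infty$ if $q_1=0$. This defines $\varpi:\CP^3\to\HH^3\cup\partial\HH^3$. In the normal form,
\begin{equation}\label{gauge}
\Phi_p(q)=\bigl(2(\zeta'-\zeta)\eta,\ |\zeta'-\zeta|^2+h^2-|\eta|^2\bigr).
\end{equation}
Hence, for $p\in\HH^3$, {\em $\Phi_p(q)=0$ if and only if $\varpi(q)=p$}. At such a point $u\neq0$ and $v\ne0$. Moreover, when $\zeta'=\zeta$ and $\eta=h$, the derivative of \eqref{gauge} with respect to $p$ is the similarity
\begin{equation}\label{sim}
(\dot\zeta,\dot h)\longmapsto 2h\,(-\dot\zeta,\dot h).
\end{equation}

In $\CP^{2k+3}$, with coordinates $[q:w_1:\dots:w_k]$ and $w_i=(x_i,y_i)$, let $S$ be defined by
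\begin{equation}\label{hmodel}
\Phi(w_i)=\Phi_{p_i}(q)\qquad(1\le i\le k),
\end{equation}
and let $W$ be defined by the complex equations $x_iy_i=P_{p_i}(q)$. The torus $(\C^*)^{k+1}$ acts on $W$ by
\begin{equation}\label{action}
(u,v,x_i,y_i)\longmapsto(\gamma_0u,\ v,\ \gamma_0\gamma_i^{-1}x_i,\ \gamma_iy_i).
\end{equation}
Let $G$ be the subgroup $\gamma_0=\prod\gamma_i^{m_i}$. The remaining circle $\U(1)^{k+1}/T$ acts on $S/T$.

\begin{proposition}\label{prop:h}
The set $S$ is a slice, and $S/T$ is the twistor space of the LeBrun orbifold. The twistor line over $p_i$ is $\{w_i=0\}$, and the one over $p\in\partial\HH^3$ is $\{\varpi=p\}$.
\end{proposition}

\begin{proof}
At a point of $S$ at most one $w_i$ vanishes. Since each $P_{p_i}$ is non-degenerate, the quadrics meet transversally there. Put $\rho_i=|w_i|^2$ and $N_i=N_{p_i}(q)$. The derivative of the $i$-th real equation along $(\epsilon_0,\dots,\epsilon_k)\in\operatorname{Lie}A$ is
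\begin{equation}\label{trans}
-2\epsilon_i\rho_i-\epsilon_0(N_i-\rho_i).
\end{equation}
Suppose that this vanishes for all $i$. If some $\rho_i$ is zero, then $\epsilon_0=0$. If not, \eqref{tri} gives $\epsilon_0\epsilon_i\le0$, so $\epsilon_0^2=\sum m_i\epsilon_0\epsilon_i\le0$, and again $\epsilon_0=0$. It follows that all the $\epsilon_i$ but at most one vanish, and so all of them do. Thus $S$ is a slice, and Lemma \ref{lem:tw} gives a self-dual orbifold $M$.

If an element with $\gamma_0\ne1$ fixed a point of $S$, we would have $u=0$ or $v=0$. Then all $y_i$, respectively all $x_i$, would be non-zero, which forces $\gamma_i=1$ for all $i\geq 1$, a contradiction. So the stabilizer is $\Z_{m_i}$ where $w_i=0$, and is trivial elsewhere. By \eqref{hmodel} and \eqref{gauge}, the fiber of $\varpi:M\to\HH^3\cup\partial\HH^3$ is a point over each $p_i$ and over the boundary, and is a circle otherwise.

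It remains to compute the conformal structure at a general point. Using $\mathbb H^*$ and $T$ we normalize $q_0=(\zeta,h)$ and $q_1=(1,0)$, where $(\zeta,h)$ now denotes the variable point of $\HH^3$. The twistor line is parameterized by $(1+s\sigma)(q,w)$, $s\in\C$. With $m=\sum m_i$, we have the following $G$-invariant meromorphic functions, and their values on this line:
$$
\frac{u_0}{u_1}=\zeta-sh,\qquad \frac{v_0}{v_1}=\ol\zeta+\frac hs,\qquad
\Xi:=\frac{\prod x_i^{m_i}}{u_1^{m-1}v_1}=\frac1s\prod(x_i-s\ol y_i)^{m_i}.
$$
Consider a complex tangent vector of $M$ whose normal section vanishes at a general $s$, and evaluate all differentials on it. For some $\delta\in\C$, the operator $D=d+\delta s\,\partial_s$ kills the three functions. The first two give
\begin{equation}\label{null}
d\zeta=s(\delta h+dh),\qquad s\,d\ol\zeta=\delta h-dh,
\end{equation}
so that $\delta^2=g_{\HH}$. Fix $i$, drop it from the notation, and translate so that $p_i=(0,c)$. Then $xy=\zeta h$ and $|x|^2-|y|^2=|\zeta|^2+c^2-h^2$, whence $N=2ch\cosh d_i$ and $\rho=2ch\sinh d_i$. Put $X=x-s\ol y$ and $Y=y/s+\ol x$. Since $XY$ is a function of $u_0/u_1$ and $v_0/v_1$, we have $DY/Y=-DX/X$. Using $\ol xX+s\ol yY=\rho$ and \eqref{null}, we obtain
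\begin{align*}
\rho\,DX/X&=\ol x\,DX-s\ol y\,DY
=\ol x\,dx-\ol y\,dy-s\,d(\ol\zeta h)-\delta s\ol\zeta h+\delta|y|^2\\
&=(\ol x\,dx-\ol y\,dy-\ol\zeta\,d\zeta+h\,dh)+\delta(|y|^2-h^2).
\end{align*}
The 1-form in parentheses is purely imaginary, and $|y|^2-h^2=(\rho-N)/2$. So $DX/X=\sqrt{-1}\,\alpha_i-\Gamma_i\delta$, where
$$
\alpha_i=d\arg x-\tfrac12(1+\cos\vartheta)\,d\arg\zeta,\qquad
\cos\vartheta=(|\zeta|^2+h^2-c^2)/\rho .
$$
Here $\vartheta$ and $\arg\zeta$ are the geodesic polar angles about $p_i$, so $d\alpha_i=*d\Gamma_i$ for an orientation of $\HH^3$ which is independent of $i$. Thus $\omega=\sum m_i\alpha_i$ is a connection form with $d\omega=*dV$. The equation $D\Xi=0$ reads $\sqrt{-1}\,\omega=V\delta$. Hence the null cone is $V^2g_{\HH}+\omega^2=0$, as required. The identification of the circle bundles extends to a homeomorphism of the compactifications. It is conformal outside a surface and finitely many points, so it is 1-quasiconformal in uniformizing charts, and hence smooth \cite{LF}.
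\end{proof}

\subsection{Gibbons--Hawking orbifolds}
Take distinct points $a_1,\dots,a_k\in\R^3$ ($k\geq 2$) with multiplicities $m_i$, and put $m=\sum m_i$. By the {\em Gibbons--Hawking orbifold} we mean the one-point conformal compactification of the metric \cite{GH} with potential $V=\sum m_i/(2|\xi-a_i|)$, $\xi\in\R^3$. It is unchanged if an orientation-preserving similarity is applied to the points. In $\CP^{2k+1}$, with coordinates $[r:w_1:\dots:w_k]$ and $r\in\C^2$, let $S$ be defined by
\begin{equation}\label{emodel}
\Phi(w_i)-\Phi(w_j)=\Psi_{a_i-a_j}(r)\qquad(1\le i,j\le k),
\end{equation}
and let $W$ be defined by the complex equations. The group $G=\{\prod\gamma_i^{m_i}=1\}\subset(\C^*)^k$ acts by $(r,x_i,y_i)\mapsto(r,\gamma_i^{-1}x_i,\gamma_iy_i)$.

\begin{proposition}\label{prop:e}
The set $S$ is a slice, and $S/T$ is the twistor space of the Gibbons--Hawking orbifold. The twistor lines over $a_i$ and $\infty$ are $\{w_i=0\}$ and $\{r=0\}$, with groups $\Z_{m_i}$ and $\Z_m$.
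\end{proposition}

\begin{proof}
At most one $w_i$ vanishes at a point of $S$, so the $k-1$ quadrics meet transversally. If $(\epsilon_i)\in\operatorname{Lie}A$ is tangent to $S$, then $\epsilon_i|w_i|^2$ is independent of $i$. Together with $\sum m_i\epsilon_i=0$, this forces $\epsilon_i=0$ for all $i$. So Lemma \ref{lem:tw} applies.

The open set $r\ne0$ in $\CP^{2k+1}$ is the twistor space of $(\C^2)^k$ with the flat metric $\sum m_i|dw_i|^2$. For $r=(1,0)$, the equations \eqref{emodel} say that $\Phi(w_i)=a_i-\xi$ for some $\xi\in\R^3$. These are the hyperk\"ahler moment map equations for $T$, so this part of $S/T$ is the twistor space of the hyperk\"ahler quotient \cite{HKLR}. We have $2|dw_i|^2=V_i|d\xi|^2+V_i^{-1}\alpha_i^2$, where $V_i=1/(2|\xi-a_i|)$ and $\alpha_i$ is the Hopf connection. Hence twice the quotient metric is $V|d\xi|^2+V^{-1}(\sum m_i\alpha_i)^2$. Where $r=0$, we can use $T$ to make all $w_i$ equal, and the remaining group is $\Z_m$. So this locus is a single twistor line.
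\end{proof}

\section{Degenerations to Donaldson--Friedman spaces}\label{s:3}

\subsection{A degeneration containing the flag twistor space}
We begin with the case considered in \cite[Section 2]{Ho}. Fix $p_2,\dots,p_n$ and let $p_1=(0,t)$. Then $P_{p_1}=u_0v_0+t^2u_1v_1$, so the parameter used there is $\lambda=t^2$. Let $\Delta$ be a small disk in the $t$-plane, and let $\mathscr P$ be the blow-up of $\Delta\times\CP^3$ along the line $\{t=0,\ q_0=0\}$. It has a second holomorphic map to $\CP^3$, namely $[q']=[q_0:tq_1]$. We impose the equations
\begin{equation}\label{flag}
\Phi(w_1)=\Phi_{(0,1)}(q'),\qquad\Phi(w_i)=\Phi_{p_i}(q)\quad(2\le i\le n).
\end{equation}
The essential point is that $w_1$ is scaled together with $q'$, while the other $w_i$ are scaled together with $q$. Let $\mathscr Z$ be the reduction by the action \eqref{action} with $\gamma_0=\gamma_1\cdots\gamma_n$.

\begin{theorem}\label{thm:flag}
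The space $\mathscr Z$ is a complex manifold, proper over $\Delta$. For real $t\ne0$ its fiber is the LeBrun twistor space with monopole points $(0,|t|),p_2,\dots,p_n$. The central fiber is a reduced normal crossing divisor with two components. They are the flag twistor space and the LeBrun twistor space of $p_2,\dots,p_n$, each blown up along a twistor line. The exceptional quadrics are identified with their rulings interchanged.
\end{theorem}

This will follow from Theorem \ref{thm:main}. Note that $t\mapsto-t$ acts non-trivially on the first component. In a model over the $\lambda$-line, the corresponding divisor would therefore have multiplicity two.

\subsection{The parameter space}\label{ss:base}
Let $C_n$ be the space of ordered $n$-tuples of distinct points in $\HH^3$. Adding the mirror images $(\zeta_i,-h_i)$ of the points $p_i=(\zeta_i,h_i)$, we obtain $2n$ points in $S^3$. Let $\ol C_n$ be the closure of $C_n$ in the Axelrod--Singer compactification \cite{AS} of the space of $2n$ points, which is the real version of the Fulton--MacPherson space \cite{FM}. This is the usual compactification for a manifold with boundary; see \cite{Ko} and \cite[Section 3.6]{CILW}. It is a compact manifold with corners, whose charts we recall.

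Fix $b\in\ol C_n$, and choose the half-space model so that no point tends to $\infty$. The point $b$ determines a nested collection of clusters among the $2n$ points. A cluster is either invariant under the reflection, or lies on one side of the boundary. We call the clusters of the first kind {\em hyperbolic}. Those in $\HH^3$ with at least two points are called {\em Euclidean}, and we ignore their mirror images. The clusters are the vertices of a tree, to which we add the leaves $1,\dots,n$ and a root. The root is counted as hyperbolic. A vertex which is not a leaf is called {\em inner}, and the parent of $\kappa$ is denoted by $\kappa^+$. We identify a Euclidean vertex or a leaf $J$ with a subset of $\{1,\dots,n\}$, and write $\nu(J)$ for its nearest hyperbolic ancestor.

Let $i$ be the least index in a vertex $\kappa$. We define the center $c_\kappa$ to be $(\zeta_i,0)$ if $\kappa$ is hyperbolic, and $p_i$ otherwise. For inner $\kappa$ we define the scale $s_\kappa>0$ by $s_\kappa^2=\sum|c_{\kappa'}-c_\kappa|^2$, the sum being over the children $\kappa'$. For the root we put $c_\kappa=0$ and $s_\kappa=1$ instead. For vertices other than the root let
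\begin{equation}\label{coord}
a_\kappa=\frac{c_\kappa-c_{\kappa^+}}{s_{\kappa^+}},\qquad
\frac{s_\kappa}{s_{\kappa^+}}=\begin{cases}t_\kappa&(\kappa\text{ hyperbolic}),\\ t_\kappa^2&(\kappa\text{ Euclidean}).\end{cases}
\end{equation}
The $a_\kappa$, subject to the normalizations implied by these definitions, and the $t_\kappa\ge0$ form a chart of $\ol C_n$ in which $b$ has all $t_\kappa=0$. The points $p_i$ are polynomials in these coordinates. At $b$, the children of any vertex have distinct positions $a_\kappa$. The position of a child of a hyperbolic vertex lies on $\partial\HH^3$ if the child is hyperbolic, and in $\HH^3$ otherwise. Every tree with such positions, suitably normalized, occurs. The square in \eqref{coord} reflects the fact that $\Phi$ is quadratic.

These charts are real analytically compatible. Indeed, in any chart the difference of two of the $2n$ points is the scale of the smallest cluster containing them, times a nowhere zero analytic vector. This property is preserved by a M\"obius change of the model. In a second chart, the vectors $c_{\kappa'}-c_\kappa$ are linear combinations of differences within $\kappa$, and $s_\kappa$ is comparable to the diameter of $\kappa$. So each scale of the second chart is a scale of the first times a positive analytic function. It follows that the $a_\kappa$ of the second chart are analytic in the first. It also follows that a coordinate $t_\kappa$ which vanishes at a common point is the same in both charts up to a unit, and that the other $t_\kappa$ are units. Therefore $\ol C_n$ has a complexification $B$, well defined as a germ along $\ol C_n$.

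To each inner vertex we attach a self-dual orbifold with marked points, one for each edge joining it to another inner vertex.
\begin{itemize}
\item For hyperbolic $\nu$, let $M_\nu$ be the LeBrun orbifold with points $a_J$ of multiplicity $|J|$, where $J$ runs over the non-hyperbolic children. (It is $S^4$ if there are none.)
\item For Euclidean $I$, let $M_I$ be the Gibbons--Hawking orbifold with points $a_J$ of multiplicity $|J|$, where $J$ runs over all the children.
\end{itemize}
In both cases we mark the points over the positions of the inner children and, except at the root, the point over $\infty$. Let $Z_\kappa$ be the twistor space of $M_\kappa$, and let $\tilde Z_\kappa$ be its blow-up along the twistor lines over the marked points.

\subsection{Construction of the family}\label{ss:constr}
Let $U$ be a small complex neighborhood of $b$ in the above chart, which we shrink freely, and let $U^\circ=\{\prod t_\kappa\ne0\}$. Positions now lie in $\C^3$, so that $\zeta$ and $\ol\zeta$ in the formulas for $\zeta\cdot w$ and $P_p$ are independent holomorphic coordinates. The construction has three steps.

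First, for each hyperbolic $\nu$, with $c_\nu=(\zeta_\nu,0)$, we take a copy $\mathbb P_\nu$ of $\CP^3$ and put
$$q^\nu=(q_0-\zeta_\nu\cdot q_1,\ s_\nu q_1).$$
Let $\mathscr P\subset U\times\prod_\nu\mathbb P_\nu$ be the closure of the graph of these maps over $U^\circ$. If $\mu=\nu^+$, then, regarding $a_\nu$ as a horizontal coordinate, we have
\begin{equation}\label{edge}
[q^\nu]=[q^\mu_0-a_\nu\cdot q_1^\mu:t_\nu q_1^\mu],\qquad
[q^\mu]=[t_\nu q_0^\nu+a_\nu\cdot q_1^\nu:q_1^\nu].
\end{equation}
We call $\ell_\nu=\{q_0^\mu=a_\nu\cdot q_1^\mu\}\subset\mathbb P_\mu$ and $\ell'_\nu=\{q_1^\nu=0\}\subset\mathbb P_\nu$ the {\em marked lines}. At $b$, the marked lines in any $\mathbb P_\nu$ are the fibers of $\varpi$ over distinct boundary points.

Second, let $\mathscr L_\nu$ be the pull-back of $\OO(1)$ from $\mathbb P_\nu$ to $\mathscr P$. Let $\mathscr V$ be the total space of $\bigoplus_i\mathscr L_{\nu(i)}^{\oplus2}$, with fiber coordinates $w_i$; so $w_i$ is scaled together with $q^{\nu(i)}$. For Euclidean $I$, let $\tau_I$ be the product of the $t_K$ over all Euclidean $K\supseteq I$. Let $\mathscr A\to\mathscr V$ be the closure of the graph of all the maps
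\begin{equation}\label{screen}
[f_I:(w^I_j)_{j\in I}]:=[\tau_I:(w_j)_{j\in I}].
\end{equation}

Third, we write down the equations. For $\nu=\nu(i)$, the point $p_i^\nu=(p_i-c_\nu)/s_\nu$ is a polynomial in the $a_\kappa$ and in the $t_I^2$ with $I$ Euclidean. Let $\hat p_i^\nu\in\HH^3$ be obtained by substituting $\operatorname{Re}a_\kappa$ and $|t_I|^2$ for these variables, and put
$$\Phi_i=\bigl(2P_{p_i^\nu}(q^\nu),\ R_{\hat p_i^\nu}(q^\nu)\bigr).$$
If $j,k\in I$, then $p_j^\nu-p_k^\nu$ is divisible by $\tau_I^2$. Hence
$$\Phi_j-\Phi_k=\tau_I*\Phi^I_{jk},$$
where $\Phi^I_{jk}$ is smooth and has holomorphic complex component. We define $S\subset\mathscr A$ by
\begin{align}
\Phi(w_i)&=\Phi_i&&(1\le i\le n),\label{eq1}\\
\Phi(w_j^I)-\Phi(w_k^I)&=f_I*\Phi^I_{jk}&&(I\text{ Euclidean},\ j,k\in I),\label{eq2}
\end{align}
and $W\subset\mathscr A$ by the complex equations. The map $S\to U$ is proper, since $|w_i|^2=|\Phi_i|$. The action \eqref{action} extends to $W$, and we take $G=\{\gamma_0=\gamma_1\cdots\gamma_n\}$. The family over $U$ will be $S/T$. It has a fiberwise $\U(1)$-action, and a real structure induced by $\sigma$ and the conjugation of $U$.

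\begin{theorem}\label{thm:main}
For every $b\in\ol C_n$ the set $S$ is a slice. The reductions glue to a proper flat holomorphic map $\mathscr Z\to B$ over a complexification $B$ of $\ol C_n$, with a real structure and a fiberwise $\U(1)$-action. It has the following properties.
\begin{enumerate}
\item[(i)] The fiber over a point of $C_n$ is the corresponding LeBrun twistor space on $n\CP^2$.
\item[(ii)] The fiber $Z_b$ over any $b\in\ol C_n$ is the union of the spaces $\tilde Z_\kappa$, where $\kappa$ runs over the inner vertices. Only adjacent components meet. The intersection $Q_\kappa=\tilde Z_\kappa\cap\tilde Z_{\kappa^+}$ is the exceptional divisor over the corresponding marked point in each of them. We have $Q_\kappa\simeq\CP^1\times(\CP^1/\Z_m)$, where $m=1$ for hyperbolic $\kappa$ and $m=|\kappa|$ for Euclidean $\kappa$. The two blow-downs restrict to the two projections of $Q_\kappa$.
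\item[(iii)] At the points of $Z_b\backslash\bigcup Q_\kappa$, the map $\mathscr Z\to B$ is a submersion of manifolds. Along $Q_\kappa$ it is locally the product of the identity of $\C^{3n-1}$ with
$$\C^4/\Z_m\lra\C,\qquad(e,f,y,z)\longmapsto t_\kappa=ef,$$
where $\Z_m$ acts with weights $(-1,1,2,0)$.
\end{enumerate}
The identifications in (i) and (ii) preserve the real structures and the $\U(1)$-actions.
\end{theorem}

The proof occupies the next three subsections. Over $U^\circ$, the equations \eqref{eq2} follow from \eqref{eq1}, and over $C_n$ we have $\Phi_i=\Phi_{p_i}(q)$. So (i) is a consequence of Proposition \ref{prop:h}.

\subsection{The local structure}\label{ss:local}
We first describe $\mathscr P$, which is a Donaldson--Friedman model for a tree of 4-spheres. Such degenerations of projective spaces go back to Mustafin \cite{Mu}.

\begin{lemma}\label{lem:P}
The space $\mathscr P$ is non-singular. Its fiber over $b$ is the union of the blow-ups $\mathscr P_\nu$ of the $\mathbb P_\nu$ along their marked lines. Only adjacent components meet, and $\mathscr P_{\nu^+}\cap\mathscr P_\nu=\ell_\nu\times\ell'_\nu$. Along this quadric the map $\mathscr P\to U$ has the form $t_\nu=ef$. At a point of $\mathscr P_\nu$ on no other component, $\mathscr P\to U\times\mathbb P_\nu$ is a local isomorphism. For $\mu\ne\nu$, the image of $\mathscr P_\nu$ in $\mathbb P_\mu$ is a marked line.
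\end{lemma}

\begin{proof}
By \eqref{edge}, the closure of the graph for one edge is the blow-up of $U\times\mathbb P_{\nu^+}$ along $\ell_\nu\cap\{t_\nu=0\}$. It is also the blow-up of $U\times\mathbb P_\nu$ along $\ell'_\nu\cap\{t_\nu=0\}$. This proves the lemma for a tree with one edge. In general we add the vertices one at a time, starting from the root. The marked lines in $\mathbb P_{\nu^+}$ are disjoint. So, by induction, the center which is blown up when $\nu$ is added lies in the open set where the previous space is isomorphic to an open subset of $U\times\mathbb P_{\nu^+}$. All the assertions are then preserved, by the case of one edge.
\end{proof}

Now let $z$ be a point of $S$ over $b$. For hyperbolic $\nu$ we put $f_\nu=\tau_\nu=1$ and $w_j^\nu=w_j$. By \eqref{screen}, for each Euclidean $I$,
\begin{equation}\label{prop}
(t_If_{I^+},\,(w_j^{I^+})_{j\in I})\ \text{ is a multiple of }\ (f_I,\,(w_j^I)_{j\in I})\ \text{ on }\mathscr A.
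\end{equation}
We say that $z$ {\em enters} a Euclidean vertex or a leaf $J$ if $w_j^{J^+}(z)=0$ for all $j\in J$. Over $b$, the equations show that $\Phi(w_j^{J^+})$ is the same for all $j\in J$. So it is enough that one of these coordinates vanishes. We make three observations.

(a) If $z$ enters a child $J$ of a hyperbolic vertex $\nu$, then $\varpi(q^\nu)=a_J\in\HH^3$. So $[q^\nu]$ is on no marked line. By Lemma \ref{lem:P}, the map $\mathscr P\to U\times\mathbb P_\nu$ is a local isomorphism there, and every other $[q^\mu]$ is on a marked line. Hence there is at most one such pair $(\nu,J)$.

(b) If $f_I(z)=0$, then all the $\Phi(w_j^I)$ are equal. So no $w_j^I$ vanishes, and $z$ enters no child of $I$. By \eqref{prop}, this happens whenever $z$ does not enter $I$. In that case, near $z$, the point $[f_I:w^I]$ is a holomorphic function of the coordinates of $I^+$, and the equations for $I$ follow from those for $I^+$.

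(c) If $f_I(z)\ne0$, then by (b) the point $z$ enters $I$ and all its Euclidean ancestors. Let $p=\varpi(q^\nu)$ be the point given by (a). Let $j$ and $k$ belong to children $J$ and $J'$ of $I$. Over $b$,
\begin{equation}\label{der}
\Phi^I_{jk}=\text{the derivative of $\Phi_p(q^\nu)$ with respect to $p$ in the direction $a_J-a_{J'}$}.
\end{equation}
By \eqref{sim} this is non-zero if $J\ne J'$. So $z$ enters at most one child of $I$.

Thus the vertices entered by $z$ form a chain. We distinguish two cases.

\smallskip
{\em Case 1: $z$ enters no Euclidean vertex.} Near $z$ we have $\mathscr A=\mathscr V$, and only the equations \eqref{eq1} are needed. At most one $w_i$ vanishes. If $w_i\ne0$, the $i$-th complex equation can be solved for $x_i$ or $y_i$. If $w_i=0$, then by (a) it can be solved for a coordinate on $\mathbb P_{\nu(i)}$. Hence $W$ is non-singular at $z$, and $W\to U$ has the same local form as $\mathscr P\to U$, up to a non-singular factor. Formula \eqref{trans} holds for each $i$, with $N_i$ computed from $q^{\nu(i)}$. So the argument for Proposition \ref{prop:h} shows that $S$ is a slice at $z$. The same argument, applied to each $q^{\nu(i)}$, shows that the stabilizer is trivial. The components of the divisors $t_\nu=0$ are $G$-invariant, so the local form descends to the reduction.

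\smallskip
{\em Case 2: $z$ enters a Euclidean vertex.} Let $I$ be the last one, and normalize $f_K=1$ for its Euclidean ancestors $K$. For $k\notin I$ we put $w_k'=w_k^K$, where $K$ is the smallest of these ancestors which contains $k$, and we put $w_k'=w_k$ if there is none. For $j\in I$ we put $w_j'=w_j^I$. Write $f=f_I$, and let $e$ be the factor in \eqref{prop}, so that
$$t_I=ef,\qquad w_j=\tau_{I^+}e\,w_j'\quad(j\in I).$$
By (a) and (b), the space $\mathscr A$ is non-singular near $z$. Its coordinates are $[q^{\nu(I)}]$, the parameters other than $t_I$, the $w_k'$ for $k\notin I$, and $(e,f,(w_j')_{j\in I})$, the last taken modulo $\C^*$ acting with weights $(-1,1,1)$. Choose $o\in I$ such that $w_i'(z)\ne0$ for all $i\ne o$. Near $z$, all the equations follow, by rescaling and taking differences, from these $n$:
\begin{align}
(\tau_{I^+}e)*\Phi(w_o')&=\Phi_o,\label{Eo}\\
\Phi(w_j')-\Phi(w_o')&=f*\Phi^I_{jo}\qquad(j\in I,\ j\ne o),\label{Ej}\\
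\Phi(w_k')-(\tau_{I^+}e/\tau_K)*\Phi(w_o')&=\Phi^K_{ko}\qquad\quad\ \ (k\notin I).\label{Ek}
\end{align}
If there is no $K$ containing $k$, then \eqref{Ek} is to be read as $\Phi(w'_k)=\Phi_k$.

We have $e(z)=0$. So the complex equation in \eqref{Eo} can be solved for a coordinate on $\mathbb P_{\nu(I)}$. Each of the others can then be solved for one entry of the corresponding $w_i'$. Hence $W$ is non-singular at $z$. The map $W\to U$ is a submersion if $f(z)\ne0$, and has the form $t_I=ef$ if $f(z)=0$.

Suppose that $(\epsilon_i)\in\operatorname{Lie}A$ annihilates the real equations at $z$. Since $e(z)=0$, the equation \eqref{Eo} gives $\epsilon_0N_o=0$, so that $\epsilon_0=0$. Then \eqref{Ek} gives $\epsilon_k=0$ for $k\notin I$, and hence $\sum_{j\in I}\epsilon_j=0$. By \eqref{Ej}, the number $\epsilon_j|w_j'|^2$ is independent of $j\in I$. So all the $\epsilon_j$ vanish, and $S$ is a slice at $z$.

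An element of $T$ which fixes $z$ has $\gamma_0=1$, because $u\neq 0$ and $v\ne0$ at $q^{\nu(I)}$. It therefore has $\gamma_k=1$ for $k\notin I$. If $f(z)\ne0$, it also has $\gamma_j=1$ for $j\ne o$, and so it is trivial. If $f(z)=0$, the $\Phi(w_j')$ with $j\in I$ are equal, and by symmetry we may assume that all the $x_j'$ are non-zero. We then use $G$ and $\C^*$ to normalize $x_j'=1$ for all $j\in I$. What remains is the group $\Z_m$, $m=|I|$, of elements with $\gamma_j=\gamma$ for $j\in I$ and $\gamma^m=1$. It acts by
$$(e,f,y_o')\longmapsto(\gamma^{-1}e,\ \gamma f,\ \gamma^2y_o').$$
It fixes the other coordinates of the reduction, which are one coordinate on $\mathbb P_{\nu(I)}$ and the parameters other than $t_I$.

\smallskip
Since $S\to U$ is proper, $S$ is a slice after shrinking $U$, and we have obtained the local forms in (iii). The reduction is Cohen--Macaulay and its fibers are 3-dimensional, so it is flat over $U$.

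\subsection{The components}\label{ss:comp}
In this subsection we work over $b$. For hyperbolic $\nu$, let $S_\nu$ be the set of points of $S$ over $\mathscr P_\nu$ at which all $f_I$ vanish. For Euclidean $I$, let $S_I$ be the set of points which enter $I$ and have $f_J=0$ for all Euclidean children $J$ of $I$. These closed sets cover the fiber, and only adjacent ones meet. They are exactly the branches of the local forms found above. For example, in Case 2 with $f(z)=0$ we have $S_I=\{e=0\}$ and $S_{I^+}=\{f=0\}$. So each $S_\kappa/T$ is a complex orbifold, and we have to identify it with $\tilde Z_\kappa$.

We do so by imposing normalizations. They are holomorphic conditions, they can be achieved by an element of $T$, and this element is unique up to the compact group of the relevant model in Section \ref{s:2}. They therefore give a holomorphic bijection from the reduction of the blown-up model to $S_\kappa/T$ which preserves the stabilizers, and this is an isomorphism of orbifolds.

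Let $\nu$ be hyperbolic. If $\mu=\nu(i)\ne\nu$, then on $\mathscr P_\nu$ the point $[q^\mu]$ lies on a marked line. So $q^\mu$ is $(a\cdot r^\mu,r^\mu)$ or $(r^\mu,0)$, with $r^\mu\in\C^2\backslash\{0\}$. By \eqref{Phip} we have $\Phi_i=\beta_i^2\,\Phi(r^\mu)$ for a constant $\beta_i>0$. Hence $w_i=\theta_i\cdot\beta_ir^\mu$ for a unique $\theta_i\in\U(1)$. The group $T$ multiplies $\theta_i$ by $\gamma_i^{-1}$, so we can normalize
\begin{equation}\label{n1}
w_i=\beta_ir^{\nu(i)}\qquad(\nu(i)\ne\nu).
\end{equation}
For a Euclidean child $J$ of $\nu$, the $w_j^J$ are non-zero and have the same image under $\Phi$. So we can also normalize
\begin{equation}\label{n2}
w_j^J\ \text{ is independent of }j\in J.
\end{equation}
The remaining group has $\gamma_i=1$ for $\nu(i)\ne\nu$, has a single value $\gamma_J$ on each non-hyperbolic child $J$, and has $\gamma_0=\prod\gamma_J^{|J|}$. The remaining equations are $\Phi(w_J)=\Phi_{a_J}(q^\nu)$, where $w_J$ is the common value of the $w_j$ for $j\in J$. This is the model \eqref{hmodel} for $M_\nu$. Passing from $\mathbb P_\nu$ to $\mathscr P_\nu$ blows up the inverse images of the marked lines, and the coordinates $[w_j^J]$ blow up the loci $w_J=0$ for Euclidean $J$. So $S_\nu/T\simeq\tilde Z_\nu$ by Proposition \ref{prop:h}.

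Over $\ell_\nu\times\ell'_\nu$ every $[q^\mu]$ is on a marked line, and \eqref{n1} can be imposed for all $i$. Hence $Q_\nu\simeq\ell_\nu\times\ell_\nu'$, and the two blow-downs are the two projections.

Next let $I$ be Euclidean, and $\nu=\nu(I)$. On $S_I$ we have $\varpi(q^\nu)=p=(\zeta,h)$, as in (a). The set $\varpi^{-1}(p)$ is swept out freely by the action of $\gamma_0\in\U(1)$ on the real line through $q_0=(\zeta,h)$, $q_1=(1,0)$. We normalize $[q^\nu]$ to lie on this line, and parameterize the line by $r=q_1^\nu$. This leaves the subgroup $\gamma_0=1$. We impose \eqref{n1} as before. For the other indices $k\notin I$, the equation \eqref{Ek} reads $\Phi(w_k')=\Psi_{a}(r)$ for a constant $a\ne0$ depending on $k$. By \eqref{Psi}, we can normalize $w_k'$ to be a fixed linear function of $r$ which commutes with $\sigma$. Finally we impose \eqref{n2} for the Euclidean children of $I$.

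The remaining group is $\{\prod\gamma_J^{|J|}=1\}$, where $J$ runs over the children of $I$. Let $w_J$ be the common value of the $w_j^I$ for $j\in J$. By \eqref{der}, the remaining equations are
$$\Phi(w_J)-\Phi(w_{J'})=\Psi_{a'_J-a'_{J'}}(f_Ir),$$
where $a'_J$ is the image of $a_J$ under the similarity \eqref{sim}. So the point $[f_Ir:(w_J)]$ satisfies \eqref{emodel} for $M_I$. The coordinate $[r]$ blows up the locus $f_Ir=0$, and the $[w_j^J]$ blow up the loci $w_J=0$ for Euclidean $J$. So $S_I/T\simeq\tilde Z_I$ by Proposition \ref{prop:e}.

Where $f_I=0$, we can make all the $w_J$ equal to one vector $w$. Hence $Q_I=\{([r],[w])\}/\Z_m$, with $\Z_m$ acting on $[w]$ only. The blow-down to $Z_I$ forgets $[r]$, and the blow-down to $Z_{I^+}$ forgets $[w]$. All the normalizations are compatible with $\sigma$ and with the circle action. This proves (ii).

\subsection{Gluing}
It remains to compare the families obtained from different charts. We do this by describing $W$ without reference to a tree.

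Let $\mathscr I_i$ be the ideal on $U\times\CP^3$ generated by the entries of $(q_0-\zeta_i\cdot q_1,\,h_iq_1)$. It is the pull-back by $p_i$ of the ideal of the complexified submanifold $\{h=0,\ q_0=\zeta\cdot q_1\}$. So it does not depend on the chart or on the half-space model. As the height of $p_i^{\nu(i)}$ is a unit, $\mathscr I_i$ is the base ideal of $q^{\nu(i)}$. As distinct children have distinct positions, $\mathscr I_i+\mathscr I_j$ is the base ideal of $q^\nu$, where $\nu$ is the nearest common hyperbolic ancestor of $i$ and $j$. Every hyperbolic vertex other than the root arises in this way. Hence $\mathscr P$ is the blow-up of $\prod_{i\le j}(\mathscr I_i+\mathscr I_j)$, and $\mathscr L_{\nu(i)}=\mathscr I_i\,\OO_{\mathscr P}(1)$.

For any subset $K\subset\{1,\dots,n\}$ with $|K|\ge2$, let $\tau_K$ be the product of the $t_I$ over the Euclidean $I\supseteq K$. By Section \ref{ss:base} it is independent of the chart up to a unit. Let $\mathscr J_K$ be the ideal on $\mathscr V$ generated by $\tau_K$ and the $w_j$ with $j\in K$. It is trivial if no Euclidean vertex contains $K$. Otherwise let $I$ be the smallest one. By (b), the ideals $\mathscr J_K$ and $\mathscr J_I$ generate the same invertible ideal on $\mathscr A$ near $S$. So, near $S$, the space $\mathscr A$ is the blow-up of the product of all the $\mathscr J_K$.

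By the local forms, $W$ coincides near $S$ with the closure of its part over $U^\circ$, which is given by $x_iy_i=P_{p_i}(q)$. Also $S\to U$ is an open map, so the part of $S$ over $\ol C_n$ is the closure of its part over $C_n$, which is given by \eqref{hmodel}. A change of the half-space model by $g\in\mathrm{SL}(2,\C)$ acts by $(u,v)\mapsto(gu,\ol gv)$. It multiplies $\Phi_p$ by a positive function of $p$ which is analytic up to the boundary, and we absorb this by multiplying $w_i$ by its square root.

Consequently, near a point $b'\in\ol C_n$ common to two charts, we have two slices $S$ and $S'$ in the same space $W$, with the same compact fiber over $b'$. By the inverse function theorem, every point of $S$ near this fiber is moved into $S'$ by a unique element of $A$ close to the identity. This gives a canonical isomorphism between the two reductions over a neighborhood of $b'$. By uniqueness these isomorphisms satisfy the cocycle condition, and respect the real structures and the circle actions. Since $\ol C_n$ is compact, the families glue after shrinking $B$. This completes the proof of Theorem \ref{thm:main}.\qed

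\subsection{One-parameter degenerations}
Theorem \ref{thm:flag} is the case where the root has as children the leaves $2,\dots,n$ and one hyperbolic vertex $\nu$, whose only child is the leaf $1$. We restrict the family to the disk $t_\nu=t$ on which all the $a_\kappa$ are constant, and \eqref{eq1} becomes \eqref{flag}. The space $Z_\nu$ is the flag manifold $x_1y_1=u_0'v_0'+u_1'v_1'$ in $\CP^2\times\CP^2$, with coordinates $[u':y_1]$ and $[v':x_1]$. For a general arc we have the following.

\begin{corollary}\label{cor:arc}
Let $P_1,\dots,P_n$ be $(1,1)$-forms whose coefficients are real analytic in $\lambda$ near $\lambda=0$. Suppose that they define $n$ distinct points of $\HH^3$ for small $\lambda>0$. After the base change $\lambda=t^4$, the corresponding LeBrun twistor spaces are the fibers over $t>0$ of a proper flat family over a disk, whose central fiber is $Z_b$ for some $b\in\ol C_n$. Along $Q_\kappa$ the total space is locally $\{ef=t^{k}\}/\Z_m$ for some $k\ge1$, and elsewhere it is non-singular.
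\end{corollary}

\begin{proof}
Choose the model so that no point tends to $\infty$. Then $\zeta_i$ and $h_i^2$ are bounded and meromorphic in $\lambda$, hence analytic. So the $2n$ points are analytic in $\sqrt\lambda$, and each difference is a power of $\sqrt\lambda$ times a nowhere zero analytic vector. Hence the arc has a limit $b\in\ol C_n$, and the $a_\kappa$ and $s_\kappa/s_{\kappa^+}$ are analytic in $\sqrt\lambda$. By \eqref{coord}, all the coordinates are analytic in $t$. They define a holomorphic map from a disk to $B$, by which we pull back $\mathscr Z$.
\end{proof}

\begin{remark}{\em
Suppose that $p_i=p+t^2a_i$, with $a_1,\dots,a_n$ distinct. Then the root has a single Euclidean child, and the limit has two components. One comes from the LeBrun orbifold with one point of multiplicity $n$, which is the compactification of LeBrun's metric on $\OO(-n)$ \cite[Section 5]{LB91}. The other comes from the Gibbons--Hawking space of $a_1,\dots,a_n$. So the limits found in Sections 3 and 4 of \cite{Ho} give the two components of a single fiber.}
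\end{remark}

\section{Equivariant deformations of the limits}\label{s:4}

In this section we show that no equivariant infinitesimal deformation of $Z_b$ is missing from our family. The superscript `inv' denotes the $\U(1)$-invariant part; taking it is an exact operation. We first treat the individual twistor spaces. For non-singular LeBrun twistor spaces, the whole of $H^1(\Theta)$ is studied in \cite{LB92,KS}.

\begin{lemma}\label{lem:def}
Let $Z$ be one of the twistor spaces in Propositions \ref{prop:h} and \ref{prop:e}. Then $H^1(Z,\Theta)^{\inv}$ is spanned by the Kodaira--Spencer classes of the motions of the points $p_i$, respectively $a_i$.
\end{lemma}

\begin{proof}
If $k=0$ then $Z=\CP^3$, and there is nothing to prove. Otherwise the action $w_1\mapsto\theta\cdot w_1$ is a finite cover of the circle action, and we use it instead. Each homogeneous coordinate $\chi$ is a section of a line bundle $L_\chi$ on $Z$, which we linearize so that $\chi$ is invariant. The $d=\dim G$ quadratic equations take values in $F=L_{x_i}\otimes L_{y_i}$, which is independent of $i$. The tangent sheaf is the middle cohomology of the equivariant complex
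$$0\lra\OO^{\oplus(d+1)}\lra\bigoplus_\chi L_\chi\lra F^{\oplus d}\lra0,$$
which is exact at the two ends. We claim that
\begin{equation}\label{van}
H^2(\OO)=0,\qquad H^1(L_\chi)^{\inv}=0\ \text{ for all }\chi.
\end{equation}

In the LeBrun case, let $\pi=([u],[v])$, with values in $\Sigma=\CP^1\times\CP^1$. In the Gibbons--Hawking case, let $\pi=[r:x_1y_1]$, with values in the orbifold $\Sigma=\mathbb P(1,1,2)$. The map $\pi$ is defined on an open set $Z^\circ$ whose complement has codimension at least two. So for a line bundle, restriction to $Z^\circ$ is bijective on $H^0$ and injective on $H^1$. Each $x_iy_i$ is the pull-back of a form $P_i$ on $\Sigma$. Putting $x=\prod x_i^{m_i}$ and $y=\prod y_i^{m_i}$, we factor $\pi$ through the hypersurface
$$X=\Bigl\{xy=\prod P_i^{m_i}\Bigr\}$$
in a vector bundle of rank two over $\Sigma$.

The map $Z^\circ\to X$ is proper. Indeed, at a point of $Z\backslash Z^\circ$ all the $x_i$ or all the $y_i$ are non-zero, so one of the fiber coordinates tends to infinity there. It is also bimeromorphic. To see this, note that a general point of $X$ corresponds to a single $G$-orbit in $W$. In the LeBrun case, the $i$-th real equation determines $\log|\gamma_i|$ as a function of $\log|\gamma_0|$, and this function is non-increasing by \eqref{trans}. In the other case, each $\log|\gamma_i|$ is a decreasing bijective function of $|x_1|^2-|y_1|^2$. In both cases the relation defining $G$ then has exactly one solution, so the orbit meets $S$ in a single $T$-orbit.

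In particular $Z$ is bimeromorphic to a rational 3-fold. As it has only quotient singularities, $H^2(\OO)=0$. The singularities of $X$, in uniformizing charts, are compound Du Val of type $A$, and hence rational \cite[Chapter 5]{KM}. Further, $X\to\Sigma$ is an affine morphism, and the invariant functions on $X$ come from $\Sigma$. So for each line bundle $E$ on $\Sigma$ we have
$$H^j(Z^\circ,\pi^*E)^{\inv}=H^j(\Sigma,E).$$
This proves \eqref{van} for the entries of $u$, $v$ and $r$. It also shows that $H^1(F)^{\inv}=0$. Finally it shows that $H^0(F)^{\inv}$ consists of the bilinear forms in $u$ and $v$, respectively is spanned by $x_1y_1$ and the quadratic forms in $r$.

For $\chi=x_i$, let $D=\{y_i=0\}$ and consider the sequence
$$0\lra L_{x_i}\lra F\lra F|_D\lra0.$$
The divisor $D$ has degree one on twistor lines, so it is reduced and irreducible. It contains the twistor line $\ell=\{w_i=0\}$. The circle acts trivially on $\ell$ and on $F|_\ell$, and with non-zero weight on the normal bundle of $\ell$ in $D$. So an invariant section of $F|_D$ which vanishes on $\ell$ vanishes there to infinite order, and is zero. On the other hand, $H^0(F)^{\inv}$ maps onto $H^0(F|_\ell)=H^0(\OO_\ell(2))$. Hence it maps onto $H^0(F|_D)^{\inv}$, and $H^1(L_{x_i})^{\inv}=0$. The case of $y_i$ is the same, and \eqref{van} is proved.

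By \eqref{van} and the above complex, the connecting map $H^0(F^{\oplus d})^{\inv}\to H^1(\Theta)^{\inv}$ is surjective. It assigns to a variation of the equations its Kodaira--Spencer class. Varying the equation for $x_iy_i$ by a multiple of $x_iy_i$ is trivial, as it is undone by rescaling $x_i$. Modulo $x_iy_i$, the space $H^0(F)^{\inv}$ is spanned by the derivatives of $P_p$ at $p=p_i$, respectively by the complex components of the $\Psi_a$. These variations are the motions of the points.
\end{proof}

Let $T^1(Z_b)=\operatorname{Ext}^1(\Omega_{Z_b},\OO)$ be the space of first order deformations of $Z_b$ as a normal crossing orbifold.

\begin{theorem}\label{thm:versal}
For every $b\in\ol C_n$, the Kodaira--Spencer map $T_bB\to T^1(Z_b)^{\inv}$ is surjective.
\end{theorem}

\begin{proof}
We use the exact sequences of \cite{DF}. The first is
$$0\lra H^1(\Theta_{Z_b})\lra T^1(Z_b)\lra H^0(\mathscr T^1),$$
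where $\mathscr T^1$ is a line bundle on $\bigcup Q_\kappa$. By Theorem \ref{thm:main} (iii), the image of $\partial/\partial t_\kappa$ trivializes $\mathscr T^1$ on $Q_\kappa$ and vanishes on the other double surfaces. So these vectors span $H^0(\mathscr T^1)$. Let $H\subset H^1(\Theta_{Z_b})^{\inv}$ be the span of the classes obtained by varying the positions $a_\kappa$. It remains to show that $H$ is the whole space.

Let $\Theta_\kappa$ be the sheaf of vector fields on $\tilde Z_\kappa$ tangent to the exceptional divisors. Its cohomology is that of the sheaf of vector fields on $Z_\kappa$ tangent to the blown-up twistor lines $\ell$. We have exact sequences
\begin{gather*}
\bigoplus_\kappa H^0(\Theta_{Q_\kappa})\stackrel{\partial}{\lra}H^1(\Theta_{Z_b})\lra\bigoplus_\kappa H^1(\Theta_\kappa),\\
\bigoplus_\ell H^0(N_\ell)\lra H^1(\Theta_\kappa)\lra H^1(\Theta_{Z_\kappa}).
\end{gather*}
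The space $H^0(N_\ell)^{\inv}$ is the invariant part of the complexified tangent space of $M_\kappa$ at the marked point. It is zero at an isolated fixed point, and it is tangent to the fixed sphere otherwise. So by Lemma \ref{lem:def}, the space $H^1(\Theta_\kappa)^{\inv}$ is spanned by the motions of the monopole points and of the marked points on the fixed sphere. Using isometries of $\HH^3$, or similarities of $\R^3$, we may assume that these motions fix the marked point $\infty$ and preserve the normalization of the positions. Moving the children of $\kappa$ changes no component other than $\tilde Z_\kappa$. Hence $H$ maps onto $\bigoplus H^1(\Theta_\kappa)^{\inv}$.

Finally we show that $\partial H^0(\Theta_{Q_\kappa})^{\inv}\subset H$. By induction from the leaves, we may assume this for all inner descendants of $\kappa$. The generator of the circle action is a global section of $\Theta_\kappa$, so $\partial$ kills the collection of its restrictions to the double surfaces of $\tilde Z_\kappa$. By the inductive assumption, $\partial$ therefore maps its restriction to $Q_\kappa$ into $H$.

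Next we rotate the positions of all the children of $\kappa$ simultaneously. We use rotations about the vertical axis if $\kappa$ is hyperbolic, and arbitrary rotations if $\kappa$ is Euclidean. The components do not change, and only the gluing maps at $\kappa$ and its descendants can vary. So, again by induction, $\partial$ maps the vector field induced on $Q_\kappa$ into $H$.

If $\kappa$ is hyperbolic, the rotation is induced on the model by $(q_0,q_1,w_J)\mapsto(\theta\cdot q_0,q_1,\theta\cdot w_J)$. It rotates the second factor of $Q_\kappa=\{([q_1],[q_0])\}$, while the circle action rotates both factors. These two vector fields span $H^0(\Theta_{Q_\kappa})^{\inv}$. If $\kappa$ is Euclidean, the rotations are induced by the action of $\mathrm{SU}(2)$ on $r$. They span the vector fields on the first factor of $Q_\kappa=\{([r],[w])\}/\Z_m$. The circle acts only on the second factor, and its generator spans the invariant vector fields there. This completes the induction.
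\end{proof}

Since $B$ is non-singular, Theorem \ref{thm:versal} means that $\mathscr Z\to B$ is formally versal at $b$ for equivariant deformations. That is, every equivariant deformation of $Z_b$ over an Artinian base with trivial action is induced from it. We make no claim about the smoothings which break the symmetry. For $n\ge4$ these include twistor spaces which are not Moishezon.

\section{Consequences for the metrics}

We finally explain the meaning of Theorem \ref{thm:main} for the 4-manifolds. Since $\ol C_n$ is compact, every sequence of configurations of $n$ monopole points has a subsequence which converges to some $b\in\ol C_n$. The next statement says that the components of $Z_b$ belong to actual limits of the conformal structures. It is the twistor counterpart of the bubble tree convergence in \cite[Theorem 7.1]{V}.

\begin{proposition}
Let $b_l\in C_n$ converge to $b$, and let $[g_l]$ be the corresponding LeBrun conformal classes. Let $\Omega$ be a relatively compact open subset of the complement of the marked points in some $M_\kappa$. Then for large $l$ there are embeddings $\phi_l:\Omega\to n\CP^2$ such that $\phi_l^*[g_l]$ converges smoothly to the conformal structure of $M_\kappa$.
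\end{proposition}

\begin{proof}
Let $\nu=\kappa$ if $\kappa$ is hyperbolic, and $\nu=\nu(\kappa)$ otherwise. Consider a neighborhood in $S$ of the points over $\Omega$. There, by \eqref{edge}, each $[q^\mu]$ is represented by a non-vanishing linear function of $q^\nu$, which commutes with $\sigma$ when the parameters are real. So we can use $[q^\nu:w'_1:\dots:w'_n]\in\CP^{2n+3}$ as coordinates on the fibers. Here $w_i'=w_i$ if $\kappa$ is hyperbolic. If $\kappa$ is Euclidean, the $w'_i$ are as in Case 2 of Section \ref{ss:local}, with $f=1$.

For real parameters, the equations of $S$ in these coordinates are $\mathbb H^*$-invariant. Hence this part of $S$ is fibered by real lines, smoothly in the parameters. Over $b_l$ the coordinates differ from those of Section \ref{s:2} by a linear map which commutes with $\sigma$, so the real lines give the twistor lines of $[g_l]$. Over $b$ they give the twistor lines of $M_\kappa$, by Section \ref{ss:comp}. Since $\mathscr Z\to B$ is a submersion in this region, we obtain a smooth family of twistor fibrations, and so a smooth family of conformal structures.
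\end{proof}

A LeBrun orbifold with $k$ distinct points has $b_2=k$, and a Gibbons--Hawking orbifold with $k$ distinct points has $b_2=k-1$. Summing over the tree, we find $\sum_\kappa b_2(M_\kappa)=n$. So the fiber $Z_b$ accounts for the whole second Betti number of $n\CP^2$, whereas a pointed limit of the metrics sees only one of the pieces.

\end{document}
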